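\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\Or}{{\rm O}}
\newcommand{\tO}{\widetilde{{\rm O}}}
\newcommand{\NS}{{\rm NS}}

\title[Isomorphic quartic K3 surfaces with lines]{Isomorphic quartic K3 surfaces with lines and their Cremona classes}
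\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two isomorphic smooth complex quartic surfaces of Picard number at least $13$ are Cremona equivalent as soon as each of them contains a line. The bound $13$ is optimal: for every Picard number from $3$ to $12$ there are arbitrarily many isomorphic smooth quartics with lines, no two of which are Cremona equivalent. They are distinguished by a quadratic residue symbol. We also describe Cremona equivalence of smooth quartics of Picard number $2$, and find the order of growth of the size and of the number of Cremona classes.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$.

Two surfaces in $\P^3$ are {\it Cremona equivalent} if a birational self-map of $\P^3$ maps one of them birationally onto the other, and {\it projectively equivalent} if a linear map does so. A {\it quartic model} of a K3 surface $S$ is a smooth quartic surface isomorphic to $S$, taken up to projective equivalence. Cremona equivalence divides the quartic models of $S$ into {\it Cremona classes}. Let $c(S)$ be the number of these classes, $\rho$ the Picard number of $S$, and $\Delta = |\det \NS(S)|$.

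\begin{question}\label{quest}
Which quartic models of a K3 surface are Cremona equivalent?
\end{question}

In response to a question of Truong, Oguiso \cite{Og17} showed that the answer is neither ``all'' nor ``none'':

\begin{theorem}\label{oguiso}
There is a K3 surface with $\rho = 2$ and $c(S) \ge 2$. There is also a K3 surface with $\rho=2$ having a Cremona class with at least two members.
\end{theorem}

Degtyarev \cite[Theorem 1.8]{De19} then proved that $c(S)$ is unbounded for $\rho = 20$. Improving on \cite{PQ23}, Araujo, Paiva and Zikas \cite{APZ24} proved that a smooth quartic with $\rho = 2$ is preserved by a non-linear Cremona transformation only if $\Delta \le 57$ and $\Delta \ne 52$; see \cite{AGP26} for other ambient threefolds. In the affirmative direction there are explicit examples, such as the Fermat quartic and its model with $56$ lines (\cite{SS16}, \cite{Og17}).

The proofs of non-equivalence that we know rest on rigidity: one of the quartics has so few curves of low degree that no non-linear map takes it to a smooth quartic. Quartics with a line are at the other extreme, since the planes through the line give many non-linear transformations. Our main result determines the Picard numbers for which the first half of Theorem (\ref{oguiso}) survives for such quartics.

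\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item Let $S_1, S_2 \subset \P^3$ be isomorphic smooth quartics, each containing a line. If $\rho = 2$ or $\rho \ge 13$, then $S_1$ and $S_2$ are Cremona equivalent. The same holds whenever $\NS(S_1)^*/\NS(S_1)$ can be generated by $\rho - 5$ elements.
\item Let $3 \le \rho \le 12$ and $N \ge 2$. There are $N$ isomorphic smooth quartics of Picard number $\rho$, each containing a line, no two of which are Cremona equivalent.
\end{enumerate}
\end{theorem}

In the original setting $\rho = 2$, we answer Question (\ref{quest}) with no generality assumption.

\begin{theorem}\label{two}
Let $S$ be a smooth quartic with $\rho = 2$.
\begin{enumerate}
\item If $\Delta \notin \{20, 32, 33, 48, 57\}$, then every Cremona class has one member.
\item If $\Delta \le 57$ and $\Delta \ne 48, 52$, then $c(S) = 1$. If $\Delta = 48$, then $c(S) = 2$.
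\item $c(S) \le 6$, with equality for a very general $S$ with $\Delta = 84$.
\end{enumerate}
\end{theorem}

Theorem (\ref{main})(1) also shows that a Cremona class can be arbitrarily large, and it yields the optimal exponent. The implied constants below depend only on $\epsilon$.

\begin{theorem}\label{growth}
Let $S$ be a smooth quartic with $\rho \ge 3$, and let $\epsilon > 0$.
\begin{enumerate}
\item Every Cremona class has $\ll \Delta^{(\rho-3)/2+\epsilon}$ members. If $\rho \ge 13$ and $\Delta$ is large enough, then the quartic models containing a line form one Cremona class with $\gg \Delta^{(\rho-3)/2-\epsilon}$ members.
\item $\Delta^{(\rho-2)/2-\epsilon} \ll c(S) \ll \Delta^{(\rho-2)/2+\epsilon}$. In particular, $c(S) \ge 2$ unless $\NS(S)$ is one of finitely many lattices.
\end{enumerate}
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item For $\rho \ge 13$, our proof shows that the Weierstrass models $y^2 = x^3 + a(t)x + b(t)$ of $S$ are Cremona equivalent to one another and to every quartic model with a line.
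\item We do not answer Question (\ref{quest}) for every pair of quartics with $\rho \ge 3$, and we do not list the exceptional lattices in Theorem (\ref{growth})(2).
\end{enumerate}
\end{remark}

For Theorem (\ref{main})(1), we realize the passage between two genus one fibrations whose fibers meet in three points by a Cremona transformation. We then connect the fibrations by Kneser's method of neighbors \cite{Kn57}. The relation between neighbors and elliptic fibrations is due to Elkies (\cite[Section 5]{EK14}, \cite[Section 2]{BE21}), and plane Cremona transformations over the base of a fibration were used in \cite{Og12}. For Theorem (\ref{main})(2), we attach a sign to each Mori fiber space occurring in the Sarkisov program of Corti and Kaloghiros \cite{CK16}, and prove that no link changes it.

We also need the following proposition. Part (1) is known (see \cite{APZ24}), and part (2) is essentially due to Takahashi (\cite{Ta98}, \cite[Appendix]{Og17}). A short proof is given in the Appendix.

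\begin{proposition}\label{nf}
Let $\varphi \in {\rm Bir}(\P^3)$ map a smooth quartic $S$ birationally onto a smooth quartic $S'$. Let $h$ be the hyperplane class of $S$, and let $\sL$ be the linear system, of degree $n$, which defines $\varphi$.
\begin{enumerate}
\item $\varphi : (\P^3, S) \dashrightarrow (\P^3, S')$ is volume preserving, that is, crepant.
\item If $n > 1$, there is an integral curve $C \subset S$ such that ${\rm mult}_C\, \sL > n/4$, the class of $C$ is not in $\Z h$, and $4h - C$ is big. In particular $\deg C < 16$.
\end{enumerate}
\end{proposition}

\section{Notation and preliminary results.}\label{prelim}

For an even lattice $N$, we put $q(x) = x^2/2$, $A_N = N^*/N$, $\Delta_N = |A_N|$, $N_p = N \otimes \Z_p$ and $\hat N = N \otimes \hat\Z$. The group of isometries acting trivially on $A_N$ is $\tO(N)$. We write $U$ for the hyperbolic plane and $\A$ for the finite adeles of $\Q$. The spinor norm $\theta$ sends the reflection in $x$ to $q(x)$, and $\Or'$ is the kernel of $(\det, \theta)$.

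For a projective K3 surface $S$, we put $L = \NS(S)$. Let $T$ be the transcendental lattice and $W \subset \tO(L)$ the Weyl group. We use four standard facts.

\smallskip
{\bf (A)} (Torelli theorem; see \cite{Hu16}.) Let $\Gamma \subset \Or(L)$ consist of the isometries whose action on $A_L \simeq A_T$ comes from a Hodge isometry of $T$. Then $\Gamma = \{\pm 1\} \times (W \rtimes {\rm Aut}(S)^*)$. It contains $\pm\tO(L)$ with index at most $66$. If $\rho \le 19$ and $S$ is very general for its lattice, then $\Gamma = \pm\tO(L)$.

\smallskip
{\bf (B)} (\cite{SD74}.) Let $h^2 = 4$. Then $\delta_h(x) = (x \cdot h)^2 - 4x^2$ is a positive definite form on $L/\Z h$. The vector $h$ is $\Gamma$-equivalent to a very ample class if and only if $\delta_h$ takes none of the values $1, 4, 8$.

\smallskip
{\bf (C)} (\cite[Section 1.9]{Ni79}.) Let $K$ be a definite even lattice. A {\it marked lattice} is an even lattice $K'$ of the same signature with an isometry of discriminant forms $A_K \to A_{K'}$. Any such $K'$ is in the genus of $K$, and $\Or(\hat K) \to \Or(A_K)$ is surjective. Hence marked lattices are classified by $\Or(K_\Q) \backslash \Or(K_\A) / \tO(\hat K)$. An element $g$ corresponds to the lattice $gK$ marked by $g$, which we denote by $[g]$.

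\smallskip
{\bf (D)} (\cite[101:8, 104:4]{OM63}.) Let $V$ be a rational quadratic space of dimension at least $3$. Every positive rational number is the spinor norm of an element of ${\rm SO}(V)$. If $V$ is indefinite, then $\Or'(V)$ is dense in $\Or'(V_\A)$. If $V_{\Q_p}$ is isotropic, then $\Or'(V)\Or'(V_{\Q_p})$ is dense in $\Or'(V_\A)$.

\smallskip
For a very ample $h$ with $h^2=4$, let $\Phi_h : S \to \P^3$ be the embedding and $S_h$ its image. By (A), quartic models correspond to $\Gamma$-orbits of such classes. We write $h \approx h'$ if $\varphi \circ \Phi_h = \Phi_{h'}$ for some $\varphi \in {\rm Bir}(\P^3)$. Birational maps of K3 surfaces are isomorphisms. So $S_h$ and $S_{h'}$ are Cremona equivalent if and only if $h \approx f^*h'$ for some $f \in {\rm Aut}(S)$.

\begin{lemma}\label{line}
Let $h, e \in L$ span a primitive sublattice, with $h^2 = 4$, $h \cdot e = 3$, $e^2 = 0$. Then one of the following holds.
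\begin{enumerate}
\item After applying an element of $\Gamma$, $h$ is very ample and $h - e$ is the class of a line.
\item There is $x \in L$ with $\delta_h(x) \in \{1,4,8\}$ such that $\langle h, e, x \rangle$ has rank $3$ and discriminant at most $18$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $h-e$ has square $-2$ and degree $1$, so it is a line if $h$ is very ample. If (1) fails, (B) gives $x$ with $\delta_h(x) \in \{1,4,8\}$. On $\langle h,e\rangle$ the values of $\delta_h$ are multiples of $9$, so $\langle h,e,x\rangle$ has rank $3$. Projecting $e$ and $x$ to the definite space $h^\perp$ bounds the discriminant by $4 \cdot \frac94 \cdot \frac84 = 18$.
\end{proof}

\section{Proof of Theorem (\ref{main})(1).}\label{positive}

If $\rho = 2$, then $\Delta = 9$, and there is only one quartic model by Lemma (\ref{models}) below. In this section, $S$ is a K3 surface such that $\rho \ge 13$ or $A_L$ is generated by $\rho - 5$ elements.

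\begin{lemma}\label{UU}
For every prime $p$, $U \oplus U$ is an orthogonal summand of $L_p$.
\end{lemma}

\begin{proof}
By Hensel's lemma it suffices to embed $U \oplus U$ in the quadratic space $L/pL$. If $A_L$ has $\rho-5$ generators, then $L/pL$ has a nondegenerate subspace of dimension at least $5$, and any such space over $\F_p$ contains $U \oplus U$.

Let $\rho \ge 13$. Then $L/pL$ is the orthogonal complement of $T/pT$ in $H^2(S, \F_p) \simeq U^{11}$. The space $T/pT$ has dimension at most $9$, so it embeds in $U^9$. By Witt's extension theorem its complement contains $U^2$.
\end{proof}

Let $\sE$ be the set of primitive isotropic $e \in L$ in the closed positive cone with $e \cdot L = \Z$ or $3\Z$. Let $\sE_1$ be the subset where $e \cdot L = \Z$.

A nef $e \in \sE$ defines a genus one fibration $S \to \P^1$. Let $s$ be a coordinate on the base and $E$ the generic fiber, a curve over $\C(s)$. It has a line bundle $A$ of degree $3$. The embedding $E \subset \P^2_{\C(s)}$ given by $A$ realizes $S$ birationally as a surface in $\P^1 \times \P^2$, and hence in $\P^3$. Let $\sX(e)$ be the Cremona equivalence class of this surface. For any $e \in \sE$ we put $\sX(e) = \sX(\bar e)$, where $\bar e$ is the nef vector in the orbit $We$.

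\begin{lemma}\label{cubic}
$\sX(e)$ does not depend on $A$. If $S_h$ contains a line $\ell$, then $h - \ell \in \sE$ and $S_h \in \sX(h-\ell)$.
\end{lemma}

\begin{proof}
Let $A' \not\simeq A$ have degree $3$, and choose a reduced $Z \in |2A - A'|$ defined over $\C(s)$. In the embedding given by $A$, the scheme $Z$ is not collinear. The conics through $Z$ thus define a birational self-map of $\P^2_{\C(s)}$, and they cut out the complete system $|2A - Z| = |A'|$ on $E$. This proves the first claim. For the second, blow up $\ell$ and take $A = h|_E$.
\end{proof}

\begin{lemma}\label{hop}
Let $e, e' \in \sE$. If $e' \in \tO(L)e$, or if $e \cdot e' = 3$, then $\sX(e) = \sX(e')$.
\end{lemma}

\begin{proof}
In the first case $\bar e' = f^* \bar e$ for some $f \in {\rm Aut}(S)$ by (A), so the two fibrations give the same surfaces.

Let $e \cdot e' = 3$. We have $x \cdot wy \ge x \cdot y$ for nef $x, y$ and $w \in W$, so $m := \bar e \cdot \bar e' \le 3$. If $m = 0$, then $\bar e = \bar e'$. Otherwise let $s$ and $t$ be coordinates on the two bases. Then $[\C(S) : \C(s,t)] = m$, and $m \ne 1$ because $S$ is not rational.

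The polar divisor $Z$ of $t$ on $E$ has degree $m$. If $m = 2$, then $E$ has divisors of degrees $2$ and $3$, hence a rational point, and we add this point to $Z$. Now $H^0(E, Z)$ has a basis $1, t, y$. So $\sX(e)$ is represented by the image of $(s,t,y) : S \dashrightarrow \C^3$, and $y$ generates $\C(S)$ over $\C(s,t)$. In the same way, $\sX(e')$ is represented by the image of $(s,t,z)$ for another generator $z$.

Since $m \le 3$, the elements $1, y, z, yz$ are linearly dependent over $\C(s,t)$. As $y, z \notin \C(s,t)$, this means that
$$z = \frac{ay+b}{cy+d}, \qquad a,b,c,d \in \C(s,t), \quad ad - bc \ne 0 .$$
This formula defines a birational self-map of $\C^3$ taking the first surface to the second.
\end{proof}

The rest of the proof is arithmetic.

\begin{lemma}\label{div}
For $e \in \sE \setminus \sE_1$ there is $e' \in \sE_1$ with $e \cdot e' = 3$.
\end{lemma}

\begin{proof}
As $L/3L$ contains $U$, it is spanned by its isotropic vectors outside the radical. The linear form $x \mapsto (e \cdot x)/3$ is nonzero on $L/3L$, so it equals $1$ on one of these vectors. Lift that vector to $x \in L$ with $e \cdot x = 3$. Then $3 \mid q(x)$, and $e' = x - \frac{q(x)}{3} e$ is as required.
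\end{proof}

For $e \in \sE_1$ there is a decomposition $L = \langle e, f \rangle \oplus N$ with $f^2 = 0$ and $e \cdot f = 1$. Thus $N \simeq N(e) := e^\perp/\Z e$. The resulting isometry $A_L \to A_{N(e)}$ does not depend on $f$: it is obtained by representing a class by a vector of $L^*$ orthogonal to $e$.

Fix $e_1 \in \sE_1$, put $K = N(e_1)$, and identify $A_L$ with $A_K$. Each $N(e)$ is then a marked lattice. An isomorphism of marked lattices $N(e) \simeq N(e')$ extends to an element of $\tO(L)$ sending $e$ to $e'$, and then $\sX(e) = \sX(e')$. Call a marked lattice {\it good} if it is isomorphic to some $N(e)$ with $\sX(e) = \sX(e_1)$. By Lemmas (\ref{cubic}), (\ref{hop}) and (\ref{div}), {\it it suffices to show that every marked lattice is good.}

By Lemma (\ref{UU}) and cancellation of $U$ (\cite[92:3, 93:14]{OM63}), each $K_p$ contains $U$. Write $K_3 = \langle u, v \rangle \oplus K'$ with $u^2 = v^2 = 0$ and $u \cdot v = 1$. Put $V = K \otimes \Q_3$, and define $\tau \in \Or(V) \subset \Or(K_\A)$ by
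$$\tau u = u/3, \qquad \tau v = 3v, \qquad \tau|_{K'} = {\rm id} .$$

\begin{lemma}\label{step}
If $[g]$ is good, then so is $[g\tau]$.
\end{lemma}

\begin{proof}
Write $L = \langle e, f \rangle \oplus N$ with $N = [g]$ and $\sX(e) = \sX(e_1)$. We use $g$ to transport $u, v, K', \tau$ to $N_3$. Choose $x \in N$ with $x \equiv u \bmod 9N_3$. Then $a = -q(x)/3$ is a multiple of $3$, and
$$e' = ae + 3f + x$$
belongs to $\sE_1$ and satisfies $e \cdot e' = 3$. So $N(e')$ is good by Lemma (\ref{hop}).

Identify $N_\Q$ with $N(e')_\Q$ by $y \mapsto y - \frac{x \cdot y}{3} e$. For $\beta \in \Z$ and $y \in N$, there is $\alpha \in \Z$ with $\alpha e + \beta f + y \perp e'$ if and only if $3 \mid x \cdot y$. This vector then corresponds to $y - \beta x/3$. Hence
$$N(e') = \{ y \in N : 3 \mid x \cdot y \} + \Z \frac{x}{3} = \tau N .$$
It remains to compare the markings. Every class in $A_N$ has a representative $y \in N^*$ lying $3$-adically in $K'^* + 3N_3$. Then $3 \mid x \cdot y$, so the marking of $N(e')$ sends the class of $y$ to the class of $y$. So does $\tau$, because $\tau y - y \in \tau N_3$.
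\end{proof}

\begin{lemma}\label{generate}
The monoid generated by $\tO(K_3)$ and $\tau$ is $\Or(V)$.
\end{lemma}

\begin{proof}
The exchange of $u$ and $v$ conjugates $\tau$ to $\tau^{-1}$, so this monoid is a group $\Sigma$. It contains the orthogonal group of the plane $\Q_3 u + \Q_3 v$. For $w \in K' \otimes \Q_3$, consider the Eichler transformation
$$E_{u,w}(y) = y + (y \cdot u) w - (y \cdot w) u - q(w)(y \cdot u) u .$$
It lies in $\tO(K_3)$ if $w \in K'$, and $\tau E_{u,w} \tau^{-1} = E_{u,w/3}$. So $\Sigma$ contains all $E_{u,w}$, and likewise all $E_{v,w}$.

Any nonzero vector can be moved out of $u^\perp$ by some $E_{v,w}$ or by the exchange. Any isotropic vector outside $u^\perp$ is sent to a multiple of $v$ by some $E_{u,w}$, which fixes $u$. Hence $\Sigma$ acts transitively on the hyperbolic planes of $V$. Every anisotropic vector lies in such a plane, so $\Sigma$ contains all reflections.
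\end{proof}

Since $K_p$ contains $U$, the pair $(\det, \theta)$ takes all values in $\{\pm1\} \times \Z_p^\times$ on $\tO(K_p)$. Moreover $\A^\times = \Q_{>0} \hat\Z^\times$, the rank of $K$ is at least $3$, and $V$ is isotropic. So (D) gives
$$\Or(K_\A) = \Or(K_\Q) \cdot \Or(V) \cdot \tO(\hat K) .$$
By (C), every marked lattice is $[g]$ for some $g \in \Or(V)$. As $[1]$ is good, Lemmas (\ref{step}) and (\ref{generate}) show that $[g]$ is good. This proves Theorem (\ref{main})(1).

\section{Proof of Theorem (\ref{main})(2).}\label{negative}

A {\it Mori fibered pair} is a $\Q$-factorial terminal Mori fiber space $X \to Z$ with a reduced divisor $D$ such that $K_X + D \sim 0$ and $(X,D)$ is log canonical. We use three known results.

\begin{theorem}\label{mmp}
\leavevmode
\begin{enumerate}
\item {\rm (\cite[Theorem 1]{CK16})} A volume preserving birational map of Mori fibered pairs factors into volume preserving Sarkisov links. All threefolds in these links are terminal and $\Q$-factorial.
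\item {\rm (\cite{KMMT00})} There is an integer $r$ such that $rK_Y$ is Cartier and $(-K_Y)^3 \le r$ for every terminal projective threefold $Y$ with $-K_Y$ nef and big.
\item {\rm (\cite[Theorem 1.2.7]{MP08})} If the base of a terminal threefold Mori fiber space is a surface, then it has only Du Val singularities.
\end{enumerate}
\end{theorem}

An even hyperbolic $2$-elementary lattice $I$ of rank at most $2$ is either $\langle 2 \rangle$ or an isotropic lattice of discriminant $1$ or $4$. Call a vector in its closed positive cone {\it small} if it is primitive isotropic or has square in $(0, 18]$. There are finitely many such $I$, and each has finitely many small vectors, and at least one. Fix an integer $B \ge \max(r^3, 36r)$ which bounds all products of two small vectors.

Choose $k$ with $2^k \ge N$. Choose distinct primes $p_1, \dots, p_k > B$ modulo which all the polynomials
\begin{equation}\label{poly}
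t^4 - at^2 + b, \qquad a, b \in \Z, \quad |a|, |b| \le B^2,
\end{equation}
split into linear factors. There are infinitely many such primes. Taking $b=0$, we see that every integer of absolute value at most $B$ is a square modulo $p_i$. In particular $p_i \equiv 1 \bmod 3$. Choose further distinct primes $q_1, \dots, q_k \equiv 1 \bmod 3$ such that $q_j$ is a non-residue modulo $p_i$ exactly when $i = j$. Put
$$n = \prod_{i=1}^k p_i q_i, \qquad L = U \oplus \langle -2n \rangle^{\rho - 2}, \qquad U = \langle e, f \rangle ,$$
where $e^2=f^2=0$ and $e \cdot f=1$. As $\rho - 2 \le 10$, the second summand embeds primitively in $U^2 \oplus E_8(-1)^2$ (\cite[Theorem 1.12.4]{Ni79}). So there is a K3 surface $S$ with $\NS(S) = L$ and $\Gamma = \pm \tO(L)$.

Fix $p = p_i$. For $x \in L$, let $\lambda(x), \mu(x) \in \F_p$ be the coefficients of $e$ and $f$ modulo $p$. Then $q(x) \equiv \lambda(x)\mu(x)$. The form on $L/pL$ has rank $2$, so
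\begin{equation}\label{rank}
\text{every sublattice of $L$ of discriminant prime to $p$ has rank at most $2$.}
\end{equation}
Call $x$ {\it admissible} if $0 \le x^2 \le B$ and $(\lambda(x), \mu(x)) \ne (0,0)$. For such $x$, let $\chi(x) = \chi_p(x) \in \{\pm 1\}$ be the Legendre symbol of a nonzero one of $\lambda(x), \mu(x)$. This is well defined because $q(x)$ is a square modulo $p$.

\begin{lemma}\label{chi}
\leavevmode
\begin{enumerate}
\item If $0 \le x^2, y^2 \le B$ and $0 < x \cdot y \le B$, then $x, y$ are admissible and $\chi(x) = \chi(y)$.
\item $\chi(gx) = \chi(x)$ for admissible $x$ and $g \in \Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $\lambda(x)\mu(y)$ and $\mu(x)\lambda(y)$ are the roots of $t^2 - (x \cdot y)t + q(x)q(y)$. They are squares by (\ref{poly}), and one of them is nonzero since $p \nmid x \cdot y$.

(2) As $-1$ is a square, we may assume $g \in \tO(L)$. Let $l$ be an odd prime and $V_l = L/(L \cap lL^*)$ the nondegenerate quotient of $L/lL$. The image of $g$ in $\Or(V_l)$ is a product of reflections. These lift to reflections in vectors of $L_l$ of unit norm, which belong to $\tO(L_l)$. So $g = g_1 g_2$, where $g_1$ is a product of such lifts and $g_2 \in \tO(L_l)$ is trivial on $V_l$. Then
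$$(g_2 - 1)^2 L_l \subset (g_2 - 1)\, l L_l^* \subset l L_l .$$
Hence $g_2^{l^j} \to 1$ as $j \to \infty$, and $\theta(g_2) = \theta(g_2^{l^j}) = 1$. Thus $\theta(g)$ is a unit at $l$, and it reduces to the spinor norm of $g$ on $V_l$.

It follows that $\theta(g) \in \{\pm1, \pm2\}$ modulo squares, so $g$ has trivial spinor norm on $V_p$. There it acts by $(\lambda, \mu) \mapsto (a\lambda, \mu/a)$ or $(a\mu, \lambda/a)$, with spinor norm $\pm a$. So $a$ is a square.
\end{proof}

\begin{proposition}\label{invariant}
If $S_h$ and $S_{h'}$ are Cremona equivalent, then $\chi(h) = \chi(h')$.
\end{proposition}

\begin{proof}
By Lemma (\ref{chi})(2) we may assume $h \approx h'$. By Proposition (\ref{nf})(1) and Theorem (\ref{mmp})(1), the corresponding Cremona transformation factors into volume preserving links.

Let $(X,D)$ be any pair occurring in these links. It is crepant birational to the plt pair $(\P^3, S_h)$. So $D$ is the transform of $S_h$, the pair is plt, and $D$ is normal (\cite[5.51]{KM98}). As $X$ has isolated singularities, $K_D \sim 0$, and $D$ has Du Val singularities. The birational map $S \dashrightarrow D$ is therefore the minimal resolution. Let $\nu : S \to X$ be the resulting morphism, and put
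$$x_X = \nu^*(-rK_X) \in L_\Q .$$
If $-K_X$ is nef and big, then $x_X$ is a nef vector of $L$ with $0 < x_X^2 \le r^3 \le B$.

{\it Step 1. We define a sign $\chi(X/Z)$ for each Mori fiber space $\pi : X \to Z$ in the factorization.}

If $Z$ is a point, put $\chi(X/Z) = \chi(x_X)$. At the two ends of the factorization $x_X$ equals $4rh$ and $4rh'$, so the signs there are $\chi(h)$ and $\chi(h')$.

If $Z$ is a curve, let $F$ be a general fiber and $e_X$ the primitive isotropic vector on the ray of $\nu^*F$. The divisor $\nu^*(-K_X)$ is Cartier on the generic fiber of $S \to Z$ and has degree $K_F^2 \in [1,9]$. So $1 \le e_X \cdot y \le 9$ for some $y \in L$, and $e_X$ is admissible. Put $\chi(X/Z) = \chi(e_X)$.

If $Z$ is a surface, then $S \to Z$ has degree $2$. As $Z$ is rational, the covering involution of $S$ is non-symplectic. Its invariant lattice $I_X \subset H^2(S,\Z)$ is thus a hyperbolic $2$-elementary sublattice of $L$. By (\ref{rank}) it has rank at most $2$. Its small vectors are admissible, because $I_X/pI_X$ is nondegenerate. Two distinct small vectors have product in $(0,B]$, so $\chi$ is constant on them by Lemma (\ref{chi})(1). Let $\chi(X/Z)$ be this value.

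It remains to show that a link from $X/Z$ to $X'/Z'$ preserves the sign. The link takes place over a base $R$ which is dominated by $Z$ and $Z'$. The threefolds in its top row have relative Picard number $2$ over $R$.

{\it Step 2. Links with $\dim R > 0$.}

If $R$ is a surface, then $Z$ and $Z'$ define the same subfield of $\C(S)$, so $I_X = I_{X'}$. If $R$ is a curve, let $e_R$ be the primitive vector on the ray of a fiber of $S \to R$. Either $Z$ is a curve and $e_X = e_R$, or $Z$ is a surface and $e_R$ is a small vector of $I_X$. In both cases $\chi(X/Z) = \chi(e_R)$, and the same holds for $X'/Z'$.

{\it Step 3. Links over a point.}

The top row is a two-ray game $Y_0 \dashrightarrow \cdots \dashrightarrow Y_j$ whose two outermost rays are $K$-negative. Let $Y$ be the first $Y_i$ whose outgoing ray is not $K$-positive. Its incoming ray is $K$-negative, so $-K_Y$ is ample or defines a flopping contraction. In either case it is nef and big. By symmetry, it suffices to prove $\chi(X/Z) = \chi(x_Y)$.

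The map $Y \dashrightarrow X$ is a birational contraction. By the negativity lemma, the pull-back of $-K_X$ to a common resolution is the pull-back of $-K_Y$ plus an effective divisor exceptional over $X$. Restricting to the transform of $D$, we obtain
\begin{equation}\label{compare}
0 < x_Y \cdot y \le x_X \cdot y \qquad \text{for every nef } y \in L \setminus \{0\} .
\end{equation}
If $Z$ is a point, take $y = x_X$; then $x_X \cdot y \le B$. If $Z$ is a curve, take $y = e_X$; then $x_X \cdot y \le rK_F^2 \le 9r$.

If $Z$ is a surface, then it is rational of Picard number $1$. By Theorem (\ref{mmp})(3) it is a Du Val del Pezzo surface. So $y = \nu^*\pi^*(-K_Z)$ is a nef vector of $I_X$, and it is small since $y^2 = 2K_Z^2 \le 18$. Let $G$ be a general curve in a large multiple of $-K_Z$. Then $F = \pi^{-1}G$ is a smooth surface ruled over $G$, so
$$K_X^2 \cdot F - 4G^2 = K_F^2 \le 8(1 - g(G)) = -4K_Z \cdot G - 4G^2 .$$
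Hence $x_X \cdot y = rK_X^2 \cdot \pi^*(-K_Z) \le 4rK_Z^2 \le 36r$.

In all three cases, (\ref{compare}) and Lemma (\ref{chi})(1) give $\chi(x_Y) = \chi(y) = \chi(X/Z)$.
\end{proof}

We now construct the quartics. Let $w$ generate one summand $\langle -2n \rangle$ of $L$. As $n \equiv 1 \bmod 3$, the vector
$$h = \frac{n+2}{3}\, e + 3f + w$$
lies in $L$. It satisfies $h^2 = 4$ and $h \cdot e = 3$, and $\langle h, e \rangle$ is primitive. For $J \subset \{1, \dots, k\}$, put
$$b_J = \prod_{j \in J} q_j, \qquad e_J = \frac{n}{b_J}\, e + b_J f + w .$$
Then $e_J^2 = 0$. As $n/b_J$ and $b_J$ are coprime, $e_J$ is a basis vector of a copy of $U$ in $U \oplus \Z w$, whose complement is again $\langle -2n \rangle$. So $e_J = g_J e$ for some $g_J \in \Or(L)$. Put $h_J = g_J h$.

By (\ref{rank}), case (2) of Lemma (\ref{line}) cannot occur for $(h_J, e_J)$. Hence the $\Gamma$-orbit of $h_J$ defines a quartic model of $S$ containing a line. By Lemma (\ref{chi})(1),
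$$\chi_{p_i}(h_J) = \chi_{p_i}(e_J) = \left( \frac{b_J}{p_i} \right),$$
which is $-1$ exactly when $i \in J$. By Lemma (\ref{chi})(2) and Proposition (\ref{invariant}), these $2^k$ models lie in distinct Cremona classes. This proves Theorem (\ref{main})(2).

\section{Proof of Theorem (\ref{two}).}\label{ranktwo}

Let $S$ be a smooth quartic with $\rho = 2$ and hyperplane class $h$. Choose a basis $h, v$ of $L$ with $b = h \cdot v \in \{0,1,2\}$. Then $\Delta = b^2 - 4v^2$ is congruent to $0$, $1$ or $4$ modulo $8$, and it determines $(L,h)$. So $\Or(L)$ is transitive on vectors of square $4$. By (B), $\Delta \ge 9$, and the quartic models correspond to the $\Gamma$-equivalence classes in the set $\sH$ of vectors of square $4$ in the positive cone. We use the coordinates
$$L = \{ (d,k) \in \Z^2 : d \equiv bk \bmod 4 \}, \qquad h = (4,0), \qquad (d,k)^2 = \frac{d^2 - \Delta k^2}{4} .$$
Here $d$ is the degree, and $\delta_h(d,k) = \Delta k^2$.

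If $\Delta$ is not a square, we identify $(d,k)$ with $(d + k\sqrt\Delta)/4$. Then $h = 1$ and $L^* = L/\sqrt\Delta$. The ring of multipliers of $L$ is the order of discriminant $\Delta/c^2$, where $c \in \{1,2\}$ is the content of $q$. Let $\eta > 1$ be its smallest unit of norm $1$, so that ${\rm SO}(L) = \pm\eta^\Z$. The set $\sH$ consists of at most two $\eta$-orbits. If $\Delta$ is even, conjugation preserves $L$, and $\sH = \eta^\Z$.

\begin{lemma}\label{models}
\leavevmode
\begin{enumerate}
\item If $\Delta$ is a square or $\Delta \in \{12, 17, 24, 28, 40, 41, 44, 56\}$, then $S$ has only one quartic model.
\item If $\Delta \in \{33, 57\}$, then $S$ has at most two ample classes of square $4$.
\item $S$ has at most six quartic models, and exactly six if $\Delta = 84$ and $S$ is very general.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta = m^2$, then $L = \langle h, e \rangle$ with $e^2 = 0$ and $h \cdot e = m$. The vector $xh + ye$ is in $\sH$ if and only if $x > 0$ and $x(2x + my) = 2$. Apart from $h$, the only solution is $2h - e$ for $m = 3$, which is the reflection of $h$ in the $(-2)$-vector $h - e$.

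For $\Delta = 12, 24, 28, 44, 56$, the vectors $(d, \pm1)$ with $d = 2, 4, 6, 6, 8$ respectively have square $2$ or $-2$. Their reflections lie in $\Gamma$ and, up to sign, exchange $h$ with $\eta^{\pm1}$. Indeed, $\eta$ is respectively
$$2 + \sqrt3, \quad 5 + 2\sqrt6, \quad 8 + 3\sqrt7, \quad 10 + 3\sqrt{11}, \quad 15 + 4\sqrt{14} .$$
So all elements of $\sH$ are $\Gamma$-equivalent. For $\Delta = 40$, we have $\eta = 19 + 6\sqrt{10} = -1 + (3 + \sqrt{10})\sqrt{40}$, so $\eta \in -\tO(L) \subset \Gamma$.

For $\Delta = 17, 33, 41, 57$, there are the $(-2)$-vectors $(3,-1)$, $(5,1)$, $(19,3)$, $(7,-1)$. Their $\eta$-orbits give walls on both sides of $h$. So the ample cone has at most one nontrivial symmetry, and it contains at most two elements of $\sH$. For $\Delta = 17, 41$ there are also the vectors $(5,1)$, $(7,-1)$ of square $2$. A nef $W$-translate $a$ of such a vector is ample, as $\Delta > 4$. Then $x \mapsto (x \cdot a)a - x$ lies in $\Gamma$, preserves the ample cone and moves $h$. This proves (1) and (2).

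Write $\eta^j = (t_j + u_j\sqrt\Delta/c)/2$. Then $\eta^{2j} - 1 = \eta^j u_j \sqrt\Delta/c$, so $\eta^{2j} \in \tO(L)$ if $c \mid u_j$. If $\Delta$ is odd, then $c=1$ and there are at most four models. If $\Delta$ is even, there are at most six, because one of $u_2 = t_1u_1$ and $u_3 = (t_1^2 - 1)u_1$ is even.

For $\Delta = 84$, the unit $\eta = (5 + \sqrt{21})/2$ acts on $A_L \simeq \F_4 \times \F_3 \times \F_7$ as $(\omega, 1, -1)$, with $\omega$ of order $3$. Isometries of determinant $-1$ act nontrivially on $\F_4$. So $\pm\tO(L) = \pm\eta^{6\Z}$, which gives six models.
\end{proof}

The next bound was found in \cite{APZ24} for transformations preserving $S$.

\begin{lemma}\label{fiftyseven}
If a non-linear Cremona transformation maps $S$ birationally onto a smooth quartic, then $\Delta \le 57$ and $\Delta \ne 52$.
\end{lemma}

\begin{proof}
Take $C$ as in Proposition (\ref{nf})(2), and put $A = 4h - C$. We claim that $A$ is effective. This is clear if $A$ is nef. Otherwise its Zariski decomposition is $P + tR$, with $R$ a $(-2)$-curve and $2t \in \Z$. Then $A - \lfloor t \rfloor R$ has square at least $P^2 - \frac12$, so it is effective by Riemann--Roch.

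Suppose that $\deg C \ge 9$, or that $\deg C = 8$ and $C^2 \le 0$. In the latter case $A$ is big with $A^2 = C^2 \le 0$, so it is not an integral curve. In both cases, a member of $|A|$ has a component of degree at most $7$ outside $\Z h$. Thus $S$ always has an integral curve $C' \notin \Z h$ with $\deg C' \le 7$, or with $\deg C' = 8$ and $C'^2 > 0$. Hence $\Delta \le \delta_h(C') \le 57$. If $\Delta = 52$, then $\delta_h(C') = 52$, so $\deg C' \equiv 2 \bmod 4$. But then $\delta_h(C') \le 6^2 + 8$, a contradiction.
\end{proof}

The only possible values $\Delta \le 57$ not covered by Lemma (\ref{models})(1) are $20$, $32$, $33$, $48$, $52$, $57$. So the two lemmas prove parts (1) and (3) of Theorem (\ref{two}). For part (2) we use the following classes, where $A = 4h - C$ and $h' = k_0A - h$.
$$\begin{array}{c|ccccc}
\Delta & C & A & A^2 & k_0 & h' \\ \hline
20 & (6, \mp1) & (10, \pm1) & 20 & 1 & \eta^{\pm1} \\
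32 & (8, \mp1) & (8, \pm1) & 8 & 2 & \eta^{\pm1} \\
48 & (8, \mp1) & (8, \pm1) & 4 & 4 & \eta^{\pm2} \\
33 & (5, 1) & (11, -1) & 22 & 1 & (7,-1) \\
57 & (7, -1) & (9, 1) & 6 & 3 & (23, 3)
\end{array}$$
In each row $k_0 = 2(A \cdot h)/A^2$. For smooth curves, the links in the next lemma appear in \cite{BL12} and \cite{APZ24}. We need singular curves too.

\begin{lemma}\label{link}
Each class $C$ in the table contains an integral curve. The blow-up of any such curve starts a Sarkisov link $\psi : \P^3 \dashrightarrow \P^3$ with $\psi \circ \Phi_h = \Phi_{h'}$.
\end{lemma}

\begin{proof}
In the first three rows all squares in $L$ are divisible by $4$. So $A$ is ample, and $|C|$ is free with integral general member. In the last two rows $C$ is effective. It is integral, since an integral curve of degree $d$ outside $\Z h$ has $d^2 + 8 \ge \Delta$. The class $A$ is again ample: for a $(-2)$-curve $R = (d,k)$ we have $d \ge |k|\sqrt{\Delta - 8}$, and so
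$$4A \cdot R \ge |k| \bigl( (A \cdot h)\sqrt{\Delta - 8} - \Delta \bigr) > 0 .$$
In no row does $L$ represent $0$ or $2$; for $\Delta = 33, 57$, the value $2$ is excluded modulo $3$.

Let $Y$ be the blow-up of $\P^3$ along the integral curve, with exceptional divisor $E$ and hyperplane class $H$. Its singularities are isolated, of the form $zw = f(x,y)$, and its class group is generated by $H$ and $E$. So $Y$ is terminal and factorial. The transform of $S$ is isomorphic to $S$ and anticanonical, $-K_Y|_S = A$, and ${\rm Pic}(Y) \to L$ is an isomorphism. Hence $-K_Y$ is nef and big, and the $K$-trivial curves are disjoint from $S$. They cannot cover a divisor, since it would restrict to zero on $S$. Let $Y^+$ be their flop, or $Y^+=Y$ if there are none. It is terminal and factorial, and it contains $S$.

We apply the classification of Mori and Cutkosky \cite{Cu88} to the second extremal contraction $Y^+ \to Z$. A fibration over $\P^1$ or $\P^2$ would give a class of square $0$ or $2$ in $L$. A divisor contracted to a point would restrict to a $(-2)$-class $R$ with $A \cdot R \in \{1,2,4\}$. Then $\Delta \in \{33, 57\}$ would divide the discriminant $2A^2 + (A \cdot R)^2$ of $\langle A,R\rangle$, which it does not. So $Y^+$ is the blow-up of a curve in the smooth locus of a factorial terminal Fano threefold $Z$ of Picard number $1$.

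Write $-K_{Y^+} = iH^+ - E^+$, where $H^+$ is the pull-back of the ample generator of ${\rm Pic}(Z)$. Both $\{H, -K\}$ and $\{H^+, -K\}$ are bases of the Picard group, with $H$ and $H^+$ on opposite sides of $-K$. So $H^+|_S = kA - h$ with $k \ge 1$, and
$$i (H^+)^3 = (kA - h)^2 = 4 + k(k - k_0)A^2 .$$
The threefold $Z$ has a smoothing with the same Picard group (\cite{Na97}, \cite{JR11}). By the classification \cite{IP99}, the left side thus lies in $[1, 22]$. By the table this forces $k = k_0$. So $H^+|_S = h'$ and $i(H^+)^3 = 4$.

The blown-up curve has degree $h' \cdot (ih' - A) = 4i - A \cdot h > 0$, so $i > 2$. Therefore $i = 4$ and $Z \simeq \P^3$ (\cite[Theorem 3.1.14]{IP99}). The image of $S$ is anticanonical, so $S \to Z$ is given by the complete system $|h'|$, which is very ample by (B).
\end{proof}

Lemma (\ref{link}) applies to every very ample element of $\sH$. It gives $c(S) = 1$ for $\Delta = 20, 32$ and, with Lemma (\ref{models})(2), for $\Delta = 33, 57$.

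Finally let $\Delta = 48$, so that $L = \Z[\sqrt3]$ and $\eta = 2 + \sqrt3$. {\it We claim that $h \approx \eta^j$ if and only if $j$ is even.} The ``if'' part follows from Lemma (\ref{link}). Conversely, let $\varphi \circ \Phi_h = \Phi_{\eta^j}$, with $\varphi$ of degree $n > 1$. Take $C$ as in Proposition (\ref{nf})(2), of multiplicity $m > n/4$. Both $C$ and $4h - C$ lie in the positive cone, which forces $C = (8, \pm1)$. On $Y$, the system $\sL$ has class
$$nH - mE = \frac{n}{4}(-K_Y) - \Bigl( m - \frac n4 \Bigr) E .$$
The divisor $E$ is not contracted on $Z$, because $C \ne 4h' - A$. Pushing forward to $Z$ shows that $\varphi \circ \psi^{-1}$ has degree less than $n$. The claim follows by induction on $n$.

{\it Next we claim that $\Gamma = \pm\tO(L)$.} Let $\zeta$ be a Hodge isometry of $T$ whose action on $A_L$ comes from $\Or(L)$. After a change of sign, $\zeta$ is trivial on the $3$-part $\Z/3$ of $A_L$. Its minimal polynomial $P$ is cyclotomic and $3 \mid P(1)$, so its order is a power of $3$. As $\eta^4 \in \tO(L)$, the image of $\Or(L)$ in $\Or(A_L)$ is a $2$-group. So $\zeta$ is trivial on $A_L$. Then $2 \mid P(1)$ as well, and $\zeta = 1$.

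Since $L/2 \subset L^*$, the group $\Gamma$ acts trivially on $L/2L$. Hence it preserves the parity of $j$ in $\eta^j$, and $c(S) = 2$. This completes the proof of Theorem (\ref{two}).

\section{Proof of Theorem (\ref{growth}).}\label{counting}

All lattices in this section have rank at most $22$. We use freely that $C^{\omega(m)} \ll m^\epsilon$ for fixed $C$, where $\omega(m)$ is the number of primes dividing $m$.

For a definite even lattice $K$, let $m(K)$ be the sum of $1/|\tO(K')|$ over all marked lattices $K'$. These groups have bounded order, so $m(K)$ is the number of marked lattices up to a bounded factor. As in \cite{GY00}, we compute local densities through a smooth group scheme.

\begin{lemma}\label{mass}
If $K$ has rank $n \ge 1$, then $\Delta_K^{(n-1)/2-\epsilon} \ll m(K) \ll \Delta_K^{(n-1)/2+\epsilon}$.
\end{lemma}

\begin{proof}
The number $m(K)$ is $|\Or(A_K)|$ times the mass of the genus. For $n = 1$ the claim follows from $|\Or(A_K)| \le 2^{\omega(\Delta_K)+1}$. Let $n \ge 2$, let $G$ be a Gram matrix, and put $d = n(n-1)/2$. The Minkowski--Siegel formula \cite[Theorem 6.8.1]{Ki93} gives
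\begin{equation}\label{siegel}
m(K) = c_n\, |\Or(A_K)|\, \Delta_K^{(n+1)/2} \prod_p \alpha_p^{-1} .
\end{equation}
Here $2\alpha_p$ is the density at $G$ of the image of the Haar measure of $M_n(\Z_p)$ under $X \mapsto X^tGX$.

The invertible matrices $X = 1 + YG$ with $Y \in M_n(\Z_p)$ form an open subgroup, which meets $\Or(K_p)$ in $\tO(K_p)$. By (C), they contribute the fraction $1/|\Or(A_{K_p})|$ of the density. For them,
$$X^tGX = G + G F(Y) G, \qquad F(Y) = Y + Y^t + Y^tGY .$$
View $F$ as a morphism to the affine space over $\Z_p$ of symmetric matrices with even diagonal, and put $\sG = F^{-1}(0)$. On $\sG$ we have $(1 + Y^tG)(1 + YG) = 1$. The differential of $F$ is $Z \mapsto Z' + Z'^t$ with $Z' = (1 + Y^tG)Z$, so it is surjective along $\sG$. Thus $\sG$ is smooth of relative dimension $d$. It is a group scheme under $Y * Y' = Y + Y' + YGY'$.

The maps $Y \mapsto YG$ on all matrices and $Z \mapsto GZG$ on symmetric matrices multiply volumes by $|\Delta_K|_p^n$ and $|\Delta_K|_p^{n+1}$. Therefore
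$$2\alpha_p = |\Or(A_{K_p})| \cdot |2|_p^{-n}\, |\Delta_K|_p^{-1} \cdot p^{-d}\, |\sG(\F_p)| .$$
By B\'ezout's theorem, $\sG_{\F_p}$ has at most $2^{n(n+1)/2}$ components. Its identity component has between $(p-1)^d$ and $(p+1)^d$ points (\cite[Lemma 3.5]{No87}). So $p^{-d}|\sG(\F_p)|$ lies between two positive constants.

We use this for $p \mid 2\Delta_K$. For the other primes, $\alpha_p = 1 + O(p^{-2})$ if $n \ge 3$. If $n = 2$, they contribute to (\ref{siegel}) the value at $1$ of a quadratic Dirichlet $L$-function of modulus $4\Delta_K$. By Siegel's theorem this lies between $\Delta_K^{-\epsilon}$ and $\Delta_K^{\epsilon}$, up to constants. The lemma follows.
\end{proof}

\begin{lemma}\label{embed}
Fix an even hyperbolic lattice $M$ of rank $k < \rho$, where $\rho \ge 3$. The number of primitive embeddings $M \to L$ modulo $\Gamma$ is $\ll_M \Delta^{(\rho-k-1)/2+\epsilon}$. If it is nonzero, it is $\gg_M \Delta^{(\rho-k-1)/2-\epsilon}$.
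\end{lemma}

\begin{proof}
By (A) we may replace $\Gamma$ by $\tO(L)$. For any primitive embedding, the complement $K$ of $M$ in $L$ satisfies $\Delta/\Delta_M \le \Delta_K \le \Delta\Delta_M$.

Let $P$ be the saturation of $M \oplus T$ in $H^2(S,\Z)$. As $P/(M \oplus T)$ embeds in $A_M$, there are boundedly many possibilities for the overlattice $P$. For fixed $P$, the gluing isomorphism $A_P \simeq A_K$ makes $K$ a marked lattice. An isomorphism of two such marked lattices, together with ${\rm id}_P$, gives an isometry of $H^2(S,\Z)$ which is trivial on $T$ and relates the two embeddings. So Lemma (\ref{mass}) gives the upper bound.

For the lower bound, fix $M \subset L$ with complement $K$, and let $\Or(K_\A)$ act trivially on $M$. Let $\sN \subset \Or(K_\A)$ be the inverse image under $(\det, \theta)$ of the group generated by the images of $\Or(L_\Q)$ and $\tO(\hat L)$. It contains $\Or(K_\Q)$ and $\tO(\hat K)$. Those images contain $\{1\} \times \Q_{>0}$ by (D), and the product of the groups $\{\pm1\} \times \Z_p^\times$ for $p \nmid 2\Delta$. So $\sN$ has index at most $8^{\omega(2\Delta)}$. Now $m(K)$ is the volume of $\Or(K_\Q) \backslash \Or(K_\A)$ when $\tO(\hat K)$ has volume $1$. Hence $\sN$ contains at least $8^{-\omega(2\Delta)} m(K)$ double cosets.

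By (D), each $g \in \sN$ can be written as $\gamma\kappa$ with $\gamma \in \Or(L_\Q)$ and $\kappa \in \tO(\hat L)$. Then $\gamma^{-1}|_M = \kappa|_M$ is a primitive embedding $M \to L$. Suppose that $\beta \in \tO(L)$ takes it to the embedding obtained from $g' = \gamma'\kappa'$. Then $\sigma = \gamma'\beta\gamma^{-1}$ lies in $\Or(K_\Q)$. The element $g'^{-1}\sigma g = \kappa'^{-1}\beta\kappa$ of $\tO(\hat L)$ fixes $M$. It lies in $\tO(\hat K)$, since $L^* \to K^*$ is surjective. So distinct double cosets give inequivalent embeddings.
\end{proof}

Call a vector $h$ of square $4$ {\it special} if $\delta_h$ takes a value in $[1, 233]$. It then lies in a primitive sublattice $M$ of rank $2$ with $\Delta_M \le 233$. There are finitely many pairs $(M,h)$ up to isomorphism. By Lemma (\ref{embed}), there are $\ll \Delta^{(\rho-3)/2+\epsilon}$ special $\Gamma$-orbits.

A non-special orbit gives a quartic model by (B). This model is alone in its Cremona class, since the curve in Proposition (\ref{nf})(2) has $\delta_h(C) \le 15^2 + 8 = 233$. This proves the upper bound in Theorem (\ref{growth})(1). Together with Lemma (\ref{embed}) for $M = \langle 4 \rangle$, it proves the estimates in (2). The last assertion of (2) follows because there are finitely many lattices of bounded rank and discriminant.

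Now let $\rho \ge 13$. Then $L = \langle e, f \rangle \oplus K$ with $\langle e,f\rangle \simeq U$ (\cite[Corollary 1.13.5]{Ni79}), and $K_3$ contains $U$. Choose $w \in K$ with $q(w) \equiv 2 \bmod 3$, and put $h = \frac{2 - q(w)}{3} e + 3f + w$. Then $M = \langle h, e \rangle$ is as in Lemma (\ref{line}). By Lemma (\ref{embed}), it has $\gg \Delta^{(\rho-3)/2-\epsilon}$ primitive embeddings modulo $\Gamma$.

In case (2) of Lemma (\ref{line}), we may assume $0 \le x \cdot h \le 3$. Then $x^2$ and $x \cdot e$ are bounded. So the embedding extends to a primitive embedding of one of finitely many lattices $M' \supset M$ of rank $3$. This accounts for $\ll \Delta^{(\rho-4)/2+\epsilon}$ orbits. Every other orbit gives a quartic model with a chosen line. A smooth quartic has at most $64$ lines (\cite{RS15}), so there are $\gg \Delta^{(\rho-3)/2-\epsilon}$ models with a line once $\Delta$ is large. They lie in one Cremona class by Theorem (\ref{main})(1). That class is the one meant in Theorem (\ref{growth})(1); it may contain further models without lines. This completes the proof.

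\section{Appendix - Proof of Proposition (\ref{nf}).}

Let $\alpha, \beta : Y \to \P^3$ be a smooth resolution of $\varphi$, with $\beta = \varphi \circ \alpha$. Let $S_Y$ and $\sL_Y$ be the strict transforms. For an $\alpha$-exceptional prime divisor $E_i$, let $k_i$ be its discrepancy, and let $s_i$ and $m_i$ be the orders of $S$ and $\sL$ along it. Then
$$K_Y + S_Y \sim \sum (k_i - s_i)E_i, \qquad nS_Y - 4\sL_Y \sim \sum (4m_i - ns_i)E_i .$$
An effective divisor of multiplicity $\mu$ at the generic point of $\alpha(E_i)$ has order at most $\mu k_i$ along $E_i$ (\cite[3.14]{Ko97}). So $k_i \ge s_i$. Thus $K_Y + S_Y$ is linearly equivalent to an effective $\alpha$-exceptional divisor, and likewise to an effective $\beta$-exceptional divisor. Such divisors do not move, so the two coincide. This proves (1).

Let $n > 1$, and let $\ell$ be the preimage under $\beta$ of a general line. Then $K_Y \cdot \ell = -4$, $S_Y \cdot \ell = 4$ and $\sL_Y \cdot \ell = 1$. The first relation shows that $k_i = s_i$ whenever $E_i \cdot \ell > 0$. The second then gives an index $i$ with $k_i = s_i$ and $4m_i > nk_i$. Put $C = \alpha(E_i)$ and $m = {\rm mult}_C\, \sL$. Then $m \ge m_i/k_i > n/4$, and $C \subset S$ because $s_i > 0$.

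The center $C$ is not a point. Indeed, the blow-up of a point of $S$ keeps $S$ smooth and has discrepancy $1$ for $(\P^3, S)$, which would give $k_i - s_i \ge 1$.

Suppose that $C \sim jh$. Then $C$ is cut out on $S$ by a surface of degree $j$. A general plane section of that surface meets a general member of $\sL$ properly, and it passes through $4j$ points of $C$. So $nj \ge 4jm$, a contradiction. Finally, $nh - mC$ is effective on $S$, so
$$m(4h - C) = (4m - n)h + (nh - mC)$$
is big. This proves (2).

\begin{thebibliography}{KMMT00}

\bibitem[APZ24]{APZ24} C. Araujo, D. Paiva, S. Zikas, {\it On Gizatullin's problem for quartic surfaces of Picard rank $2$}, arXiv:2410.08415.

\bibitem[AGP26]{AGP26} M. Artebani, A. Garbagnati, D. Paiva, {\it Gizatullin's problem for K3 surfaces in Fano threefolds}, arXiv:2612.06104.

\bibitem[BL12]{BL12} J. Blanc, S. Lamy, {\it Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links}, Proc. London Math. Soc. {\bf 105} (2012).

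\bibitem[BE21]{BE21} S. Brandhorst, N. D. Elkies, {\it Equations for a K3 Lehmer map}, arXiv:2103.15101.

\bibitem[CK16]{CK16} A. Corti, A.-S. Kaloghiros, {\it The Sarkisov program for Mori fibred Calabi--Yau pairs}, Algebr. Geom. {\bf 3} (2016); arXiv:1504.00557.

\bibitem[Cu88]{Cu88} S. Cutkosky, {\it Elementary contractions of Gorenstein threefolds}, Math. Ann. {\bf 280} (1988).

\bibitem[De19]{De19} A. Degtyarev, {\it Smooth models of singular K3-surfaces}, Rev. Mat. Iberoam. {\bf 35} (2019); arXiv:1608.06746.

\bibitem[EK14]{EK14} N. D. Elkies, A. Kumar, {\it K3 surfaces and equations for Hilbert modular surfaces}, Algebra Number Theory {\bf 8} (2014).

\bibitem[GY00]{GY00} W. T. Gan, J.-K. Yu, {\it Group schemes and local densities}, Duke Math. J. {\bf 105} (2000).

\bibitem[Hu16]{Hu16} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem[IP99]{IP99} V. A. Iskovskikh, Yu. G. Prokhorov, {\it Fano varieties}, Encyclopaedia Math. Sci. {\bf 47}, Springer, 1999.

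\bibitem[JR11]{JR11} P. Jahnke, I. Radloff, {\it Terminal Fano threefolds and their smoothings}, Math. Z. {\bf 269} (2011).

\bibitem[Ki93]{Ki93} Y. Kitaoka, {\it Arithmetic of quadratic forms}, Cambridge Univ. Press, 1993.

\bibitem[Kn57]{Kn57} M. Kneser, {\it Klassenzahlen definiter quadratischer Formen}, Arch. Math. {\bf 8} (1957).

\bibitem[Ko97]{Ko97} J. Koll\'ar, {\it Singularities of pairs}, Proc. Sympos. Pure Math. {\bf 62}, Part 1 (1997).

\bibitem[KMMT00]{KMMT00} J. Koll\'ar, Y. Miyaoka, S. Mori, H. Takagi, {\it Boundedness of canonical $\Q$-Fano 3-folds}, Proc. Japan Acad. Ser. A {\bf 76} (2000).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[MP08]{MP08} S. Mori, Yu. Prokhorov, {\it On $\Q$-conic bundles}, Publ. RIMS {\bf 44} (2008).

\bibitem[Na97]{Na97} Y. Namikawa, {\it Smoothing Fano 3-folds}, J. Algebraic Geom. {\bf 6} (1997).

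\bibitem[Ni79]{Ni79} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 43} (1979).

\bibitem[No87]{No87} M. V. Nori, {\it On subgroups of ${\rm GL}_n(\F_p)$}, Invent. Math. {\bf 88} (1987).

\bibitem[Og12]{Og12} K. Oguiso, {\it Smooth quartic K3 surfaces and Cremona transformations, II}, arXiv:1206.5049.

\bibitem[Og17]{Og17} K. Oguiso, {\it Isomorphic quartic K3 surfaces in the view of Cremona and projective transformations}, Taiwanese J. Math. {\bf 21} (2017), 671--688.

\bibitem[OM63]{OM63} O. T. O'Meara, {\it Introduction to quadratic forms}, Springer, 1963.

\bibitem[PQ23]{PQ23} D. Paiva, A. Quedo, {\it Automorphisms of quartic surfaces and Cremona transformations}, arXiv:2302.09014.

\bibitem[RS15]{RS15} S. Rams, M. Sch\"utt, {\it 64 lines on smooth quartic surfaces}, Math. Ann. {\bf 362} (2015).

\bibitem[SD74]{SD74} B. Saint-Donat, {\it Projective models of K3 surfaces}, Amer. J. Math. {\bf 96} (1974).

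\bibitem[SS16]{SS16} I. Shimada, T. Shioda, {\it On a smooth quartic surface containing 56 lines which is isomorphic as a K3 surface to the Fermat quartic}, arXiv:1604.06265.

\bibitem[Ta98]{Ta98} N. Takahashi, {\it An application of Noether--Fano inequalities}, preprint, 1998.

\end{thebibliography}

\end{document}
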